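# Syzygies of bielliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $L$ be an ample line bundle on a complex bielliptic surface. We prove that, outside finitely many numerical classes, $L$ has property $N_p$ exactly when every elliptic curve on the surface has degree at least $p+3$. There are no exceptions when $L^2>500$ or when $p\geq 23$. We also find all the projectively normal embeddings of bielliptic surfaces.

## 1 Introduction

Let $X=(E\times F)/G$ be a complex bielliptic surface and let $L$ be an ample line bundle on $X$. Recall that $L$ has property $N_0$ if it defines a projectively normal embedding. It has property $N_p$ if, in addition, the resolution of the ideal starts with quadrics and is linear for $p$ steps. Let $\delta(L)$ be the least degree of $L$ on a smooth elliptic curve of $X$. Property $N_p$ implies $\delta(L)\geq p+3$ ([AKL], Proposition 3.1).

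Agostini, Küronya and Lozovanu [AKL] expect elliptic curves of low degree to be the only obstruction to $N_p$ on surfaces with numerically trivial canonical class, once $L^2$ is large. The following has been proved:

1. On K3 and abelian surfaces the expectation holds if $L^2\geq 5(p+2)^2$ (see [KL], [AKL]). The bound $L^2>4(p+2)^2$ is enough (see [AKL], [It]).

2. On Enriques surfaces there is a similar statement, conditional on the secant conjecture (see [AKL]).

3. On abelian surfaces the case $p=0$ is known for every polarization. The last types were settled in [FG].

4. On bielliptic surfaces the results concern products of several ample line bundles. If $H$ is ample, then:

   (a) $K_X+mH$ has property $N_p$ for $m\geq\max\{4,2p+2\}$ (see [GP], and [Ca] for positive characteristic).

   (b) Property $N_p$ for $mH$ with $m\geq p+3$ is stated in [CI], but the proof has a gap (see [Ca]).

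Here we treat arbitrary polarizations on bielliptic surfaces. We prove two theorems.

**Theorem 1.1** *Let $L$ be an ample line bundle on $X$ and let $p\geq 0$. Suppose that $G$ is cyclic, or that $L^2>500$, or that $p\geq 23$. Then $L$ has property $N_p$ if and only if $\delta(L)\geq p+3$.*

**Theorem 1.2** *An ample line bundle $L$ on $X$ defines a projectively normal embedding if and only if $\delta(L)\geq3$ and $h^0(L)\geq 7$, with one exception. The exception occurs when $G=\mathbf Z_2\times\mathbf Z_2$, $L^2=16$, $\delta(L)=4$ and $L$ is divisible by $2$ in $Pic(X)$.*

Theorem 1.2 shows that some classes have to be excluded from Theorem 1.1. For $G$ not cyclic and $1\leq p\leq 22$ we leave finitely many numerical classes undecided; see Remark 5.6.

When $G$ is cyclic, a slope argument on the Albanese curve is enough. The main work is for the other three groups. There the condition $\delta(L)\geq p+3$ allows $L^2$ to be as small as $\frac23(p+3)^2$, and both elliptic fibrations of $X$ can have curves of the critical degree $p+3$.

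We subtract from $L$ a fibre of the fibration over $\mathbf P^1$. This filters the exterior powers of the kernel bundle of $L$. Most of the quotients are controlled by induction, and each remaining one is a tensor product of two bundles. We compute the cohomology of the first factor on $E\times F$. For the second we prove generic vanishing, using a theorem of Niu and Park [NP] on an auxiliary curve. A theorem of Pareschi and Popa [PP] combines the two, as in [Ca].

For Theorem 1.2, a curve of arithmetic genus $2$ reduces the problem to one numerical class. There we split the multiplication map into eigenspaces, a technique applied to abelian surfaces in [FG].

## 2 Preliminaries.

We write line bundles additively, and $\mathcal F(D)$ means $\mathcal F\otimes D$.

The finite abelian group $G$ acts faithfully on the elliptic curves $E$ and $F$. It acts on $E$ by translations, and $F/G=\mathbf P^1$. Put $A=E\times F$ and $\bar E=E/G$. We have maps
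$$\pi:A\to X,\qquad a:X\to \bar E,\qquad b:X\to\mathbf P^1 .$$
Let $k$ be the number of elements of $G$ which act on $F$ by translations, and let $\mu=|G|/k$. If $G$ is cyclic then $k=1$. The other cases are:

| $G$ | $\mu$ | $k$ |
|---|---|---|
| $\mathbf Z_2\times\mathbf Z_2$ | 2 | 2 |
| $\mathbf Z_4\times\mathbf Z_2$ | 4 | 2 |
| $\mathbf Z_3\times\mathbf Z_3$ | 3 | 3 |

We use Serrano's description of $Num(X)$ (see [Se]). For a line bundle $D$ we have $\pi^*D=D_E\boxtimes D_F$, with $\deg D_F=kx$ and $\deg D_E=\mu y$ for some integers $x,y$. We say that $D$ has *type* $(x,y)$. Every type occurs, and
$$(x,y)\cdot(x',y')=xy'+x'y.$$
The bundle $D$ is ample if and only if $x,y>0$. In that case $h^0(D)=xy$ and $h^1(D)=h^2(D)=0$.

The fibres of $a$ have type $(0,k)$. The reduced fibres of $b$ have type $(\nu,0)$, where $\nu=\mu$ for the general fibre and $\nu=1$ for some multiple fibre. Every other irreducible curve is ample. Thus an ample $L$ of type $(x,y)$ has
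$$\delta(L)=\min\{kx,y\}.$$

We have $Pic^0(X)=a^*Pic^0(\bar E)$, and $\pi_*\mathcal O_A$ is a direct sum of elements of this group. We call $D$ *general* when it is general among its twists by $Pic^0(X)$.

**Definition 2.1** A line bundle $N$ of type $(0,t)$ is *fibrewise acyclic* if $N_F$ is not trivial. Equivalently, $a_*N=R^1a_*N=0$.

**Lemma 2.2** *If $k\nmid t$, every line bundle of type $(0,t)$ is fibrewise acyclic. If $G=\mathbf Z_2\times\mathbf Z_2$, there is a fibrewise acyclic line bundle of type $(0,t)$ for every $t$.*

**Proof:** If $N_F$ is trivial, then $N$ comes from $\bar E$, so $k\mid t$. The group $\mathbf Z_2\times\mathbf Z_2$ acts on $F$ through $-1$ and the translation by a point $\theta$ of order $2$. Choose $z$ with $2z=\theta$. The orbits $\{0,\theta\}$ and $\{z,z+\theta\}$ are not linearly equivalent. So the difference of the corresponding reduced fibres of $b$ is fibrewise acyclic of type $(0,0)$. We add it to $N$ if necessary. ∎

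**Theorem 2.3** (Reider, Beltrametti–Sommese) *Let $D$ be ample on $X$, with $D^2\geq 4m+1$. Let $\xi$ be a subscheme of length $m$ which is minimal among those imposing dependent conditions on $H^0(D)$. Then $\xi$ lies on an effective divisor $Z$ with*
$$D\cdot Z-m\leq Z^2<\tfrac12 D\cdot Z<m.$$

**Proof:** See [Re] and [BS]. ∎

In particular, an ample $D$ with $h^0(D)\geq3$ and $\delta(D)\geq2$ is globally generated.

**Definition 2.4** For a coherent sheaf $\mathcal F$ on $X$, let $V^i$ be the set of $\alpha\in Pic^0(A)$ with $H^i(A,\pi^*\mathcal F\otimes\alpha)\neq0$. We say that $\mathcal F$ is $IT_0$ if $V^1$ and $V^2$ are empty. We say that it is $GV$ if $\operatorname{codim}V^i\geq i$ for $i=1,2$.

Both conditions are preserved by extensions. Ample line bundles are $IT_0$ and nef line bundles are $GV$. An $IT_0$ sheaf has no higher cohomology on $X$.

**Lemma 2.5** *Let $\mathcal F,\mathcal G$ be vector bundles on $X$.*

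1. *If $\mathcal F$ is $GV$ and $\mathcal G$ is $IT_0$ (resp. $GV$), then $\mathcal F\otimes\mathcal G$ is $IT_0$ (resp. $GV$).*
2. *If $V^2$ is empty for $\mathcal F$, and $H^1(X,\mathcal F(\eta))=0$ for general $\eta\in Pic^0(X)$, then $\mathcal F$ is $GV$.*

**Proof:** The first part is [PP], Proposition 3.1 and Theorem 3.2. For the second we argue as in [Ca]. The splitting of $\pi_*\mathcal O_A$ shows that $\pi^*\eta\notin V^1$ for general $\eta$, and $V^1$ is closed. ∎

If $\mathcal E$ is globally generated, we write $M_{\mathcal E}$ for the kernel of $H^0(\mathcal E)\otimes\mathcal O\to\mathcal E$. An ample and globally generated $L$ has property $N_p$ when $H^1(\wedge^nM_L(qL))=0$ for $1\leq n\leq p+1$ and $q\geq1$ (see [La]). By Lemma 2.5 it suffices to prove, for $1\leq n\leq p+1$, the statement
$$P(n,L):\qquad \wedge^nM_L(L)\ \text{ is } IT_0 .$$
Note that $P(0,L)$ always holds.

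**Theorem 2.6** *Let $C$ be a smooth curve of genus $g\geq1$. Let $B,L$ be line bundles on $C$, with $L$ globally generated.*

1. *If $\mathcal E$ is semistable of slope $\lambda\geq2g$, then $M_{\mathcal E}$ is semistable of slope $-\lambda/(\lambda-g)\geq-2$.*
2. *If $V\subset H^0(L)$ is base point free and $h^1(B-L)\leq\dim V-2$, then $V\otimes H^0(B)\to H^0(B+L)$ is surjective.*
3. *Let $m\geq1$. Suppose that every effective divisor of degree $m$ imposes independent conditions on $H^0(B)$, and that $h^1(L-B)\leq h^0(B)-m-1$. Then $K_{m-1,1}(C,B;L)=0$. That is, the Koszul map*
$$\wedge^mH^0(L)\otimes H^0(B)\to H^0(\wedge^{m-1}M_L(L+B))$$
*is surjective.*

**Proof:** See [Bu], Theorem 1.2; [Gr], Theorem 4.e.1; and [NP], Theorem 1.3. ∎

We will use freely that semistability on curves is preserved by tensor products, exterior powers and finite pull-backs.

Finally, suppose that $L=L'+\Gamma$. Here $\Gamma$ is an integral curve, and $L,L'$ are ample and globally generated. Put $W=H^0(L|_\Gamma)$ and $M_\Gamma=M_{L|_\Gamma}$, and consider the vector bundle
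$$Q=\ker(W\otimes\mathcal O_X\to L|_\Gamma).$$
There are exact sequences
$$0\to M_{L'}\to M_L\to Q\to0,\tag{1}$$
$$0\to\wedge^mW\otimes\mathcal O_X(-\Gamma)\to\wedge^mQ\to\wedge^mM_\Gamma\to0,\tag{2}$$
$$0\to\wedge^mQ\to\wedge^mW\otimes\mathcal O_X\to\wedge^{m-1}M_\Gamma(L)\to0.\tag{3}$$
The first follows from $H^1(L')=0$ and the snake lemma. For the other two, let $f$ be a local equation of $\Gamma$. Then $W\otimes\mathcal O_X$ has a local basis $w_0,w_1,\dots$ such that $fw_0,w_1,\dots$ is a basis of $Q$, and both sequences can be read off from it.

By (1), $\wedge^nM_L$ has a filtration with quotients $\wedge^{n-m}M_{L'}\otimes\wedge^mQ$.

## 3 Kernel bundles and the two elliptic fibrations.

In this section $L$ is ample and globally generated, of type $(x,y)$. We begin with the Albanese fibration, where we follow the method of [Bu].

**Proposition 3.1** *If $n\geq1$, $kx\geq n+2$ and $y>k(n+1)$, then $P(n,L)$ holds.*

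**Proof:** The pull-back of $\mathcal E=a_*L$ to $E$ is $L_E\otimes H^0(L_F)$. So $\mathcal E$ is semistable of slope $\lambda=y/k>n+1$. We have
$$0\to a^*M_{\mathcal E}\to M_L\to M'\to0,\qquad \pi^*M'=L_E\boxtimes M_{L_F},$$
where $M'=\ker(a^*\mathcal E\to L)$. Hence $\pi^*(\wedge^nM_L(L))$ is filtered by box products of a semistable bundle on $E$ and a semistable bundle on $F$. Their slopes are
$$|G|\Big((j+1)\lambda-\frac{(n-j)\lambda}{\lambda-1}\Big)\qquad\text{and}\qquad kx-\frac{jkx}{kx-1},\qquad 0\leq j\leq n.$$
Both are positive, and the Künneth formula gives the result. ∎

Now let $\Gamma$ be a reduced fibre of $b$, of type $(\nu,0)$, and define $W$ and $Q$ as above. The degree of $L$ on $\Gamma$ is $d=\nu y$.

**Proposition 3.2** *Suppose that $y>\max\{k,2\}$ and $0\leq m<\nu k$. Let $N$ have type $(0,t)$, with*
$$t(\nu y-2)>2my.\tag{4}$$
*Then $\wedge^mQ(\Gamma+N)$ is $IT_0$.*

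**Proof:** Since $t>0$, the bundle $\Gamma+N$ is ample. So we may assume $m\geq1$.

We have $\pi^{-1}\Gamma=E\times S$, where $S\subset F$ has $\nu k$ points. For $z\in S$ define $\varphi_z:E\to\Gamma$ by $\varphi_z(e)=\pi(e,z)$, and put
$$H_z=\varphi_z^*M_\Gamma\subset W\otimes\mathcal O_E .$$
For fixed $e$ the points $\varphi_z(e)$ are distinct, because $G$ acts freely on $E$. There are fewer than $d$ of them, so they impose independent conditions on $W$. Thus the fibres of the $H_z$ at $e$ are distinct coordinate hyperplanes for some basis of $W$.

For $z\neq z'$ the bundle $H_z\cap H_{z'}$ has rank $d-2$ and degree $-2\mu y$. We claim that it is semistable. It is the direct image of a line bundle on $E\times\Gamma$ of degree $d-2>0$ on the fibres, namely $L|_\Gamma$ minus the graphs of $\varphi_z$ and $\varphi_{z'}$. Any translation of $E$ lifts to a translation of $E\times\Gamma$ which changes this line bundle by an element of $Pic^0(E)$. So the direct image is semihomogeneous, and hence semistable (see [Mu]).

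Let $P$ be any line bundle of degree $\mu t$ on $E$. By (4), the semistable bundles $\wedge^m(H_z\cap H_{z'})(P)$ and $\wedge^mH_z(P)$ have positive slope. Therefore they have no $H^1$.

Consider the complex
$$\bigoplus_{\{z,z'\}}\wedge^m(H_z\cap H_{z'})\to\bigoplus_z\wedge^mH_z\to\wedge^mW\otimes\mathcal O_E\to0 .$$
At a point $e$ it splits according to the monomials in the basis above. As $m<|S|$, each monomial lies in $\wedge^mH_z$ for a nonempty set of indices $z$. Its summand is the end of the augmented chain complex of the simplex on that set. So the complex is exact, and it follows that
$$\bigoplus_zH^0(\wedge^mH_z(P))\to\wedge^mW\otimes H^0(P)\tag{5}$$
is surjective.

Now take $\alpha\in Pic^0(A)$ and write $\pi^*N\otimes\alpha=P\boxtimes P'$, with $\deg P=\mu t$ and $\deg P'=0$. From (2) we obtain
$$0\to\wedge^mW\otimes(P\boxtimes P')\to\pi^*\big(\wedge^mQ(\Gamma+N)\big)\otimes\alpha\to\bigoplus_z\wedge^mH_z(P)\to0 .$$
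The last term has no higher cohomology, and the first has no $H^2$. If $P'$ is not trivial, the first term has no $H^1$ either.

If $P'$ is trivial, that $H^1$ is $\wedge^mW\otimes H^0(P)\otimes H^1(\mathcal O_F)$. Our sequence is then contained in the box product of $\wedge^mW\otimes P$ with
$$0\to\mathcal O_F\to\mathcal O_F(S)\to\mathcal O_S(S)\to0 .$$
The connecting map of the latter is nonzero at each point of $S$. So our connecting map is (5), up to a nonzero scalar on each summand. It is therefore surjective, and the middle term has no higher cohomology. ∎

## 4 Generic vanishing from an auxiliary curve.

In this section $k>1$. We fix a line bundle $L_0$ of type
$$(x_0,y_0)=(2,2)\qquad\text{or}\qquad(x_0,y_0)=(1,k+1).$$
Let $L$ have type $(x,y)$, with $x-x_0\geq2$ and $y-y_0\geq2$. By Theorem 2.3, both $L_0$ and $L-L_0$ are globally generated. Choose a smooth irreducible curve $C\in|L-L_0|$, of genus $g$. We use $W$, $M_C$, $Q$ and the sequences (1), (3) for the decomposition $L=L_0+C$.

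We have $C^2=2g-2$ and $L\cdot C\geq2g$. So $M_C$ is semistable of slope at least $-2$.

**Definition 4.1** A line bundle $D$ of type $(c,\tau)$ is *$m$-admissible* if $L-D$ is ample,
$$c>x_0,\qquad\tau\geq\max\{1,m\},\qquad c+\tau\geq m+3,$$
and one of the following holds:

(a) $D-C$ is fibrewise acyclic.

(b) $D-C$ has type $(-1,-t)$ with $t\geq0$, and $kc>m$.

Such a bundle is also $m'$-admissible for $0\leq m'\leq m$. The condition is invariant under twisting by $Pic^0(X)$.

**Lemma 4.2** *Let $m\geq1$, and let $D$ be $m$-admissible and general. Then the map*
$$\wedge^mW\otimes H^0(X,D)\to H^0(C,\wedge^{m-1}M_C(L+D))$$
*is surjective.*

**Proof:** In both cases $H^0(D-C)=H^1(D-C)=0$. In case (b) with $t=0$ this uses that $D$ is general. So $H^0(X,D)=H^0(C,D|_C)$, and this space has dimension $c\tau$. We check the two hypotheses of Theorem 2.6(3).

Since $L-D$ is ample,
$$h^1(C,L-D)\leq h^2(X,L_0-D)=h^0(K_X+D-L_0).$$
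If $\tau>y_0$, the last number is $(c-x_0)(\tau-y_0)$. Otherwise it is $0$, because $D$ is general. In any case it is at most $(c-1)(\tau-1)\leq c\tau-m-2$.

Next, suppose that some divisor of degree $m$ on $C$ imposes dependent conditions. Let $\xi$ be a minimal dependent subdivisor, of degree $m'\leq m$. We have $D^2=2c\tau\geq4m+1$. So Theorem 2.3 gives an effective divisor $Z\supset\xi$, of type $(u,v)$, with
$$u\tau+cv<2m',\qquad u\tau+cv-m'\leq2uv .$$
The first inequality gives $u\leq1$.

1. Suppose that $u=1$. Then $(\tau-m')+(c-2)v\leq0$, so $\tau=m=m'$. Admissibility now gives $c\geq3$, and hence $v=0$. Thus $Z$ is one of the finitely many reduced fibres of type $(1,0)$.

   As $D-Z$ is ample, $H^0(D)\to H^0(D|_Z)$ is surjective. The bundle $D|_Z$ has degree $m$, so the dependence of $\xi$ forces $D|_Z\simeq\mathcal O_Z(\xi)$. There are only finitely many subschemes $\xi\subset C\cap Z$, and $Pic^0(X)\to Pic^0(Z)$ is an isogeny. So this is impossible for general $D$.

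2. Suppose that $u=0$. Then $Z=a^*\mathfrak d$ for an effective divisor $\mathfrak d$ on $\bar E$, and $cv\leq m'\leq\tau$. So $D-Z$ is ample, and $H^0(D)$ surjects onto $H^0(D|_Z)=a_*D\otimes\mathcal O_{\mathfrak d}$.

   Moreover $R^1a_*(\mathcal I_\xi(D))=0$. In case (a) this holds because $\mathcal I_\xi(D)$ contains $D-C$, with quotient supported on $C$. In case (b) it holds because $D$ has degree $kc>m$ on each fibre. Hence $a_*D\otimes\mathcal O_{\mathfrak d}$ surjects onto $H^0(D|_\xi)$, which contradicts the choice of $\xi$. ∎

**Lemma 4.3** *If $D$ is $m$-admissible, then $\wedge^mQ(D)$ is $GV$. So is $\wedge^iM_{L_0}\otimes\wedge^mQ(L_0+D)$ for every $i\geq1$.*

**Proof:** We may take $D$ general. Let $\mathcal B$ be either $D$ or $\wedge^iM_{L_0}(L_0+D)$. There is an exact sequence of vector bundles
$$0\to\mathcal K\to D^{\oplus r}\to\mathcal B\to0,$$
in which $\mathcal K$ is a quotient of a sum of copies of $D-L_0$. In the first case $\mathcal K=0$. In the second the sequence comes from the Koszul complex of $H^0(L_0)$.

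As $c>x_0$, we have $H^2(D-L_0)=0$. Hence $H^2(\mathcal K)=0$ and $H^1(\mathcal B)=0$.

Let $m\geq1$. On $C$, the semistable bundle $\wedge^{m-1}M_C(L+D-L_0)$ has slope at least
$$C^2+C\cdot D-2(m-1)>2g-2,$$
because $C\cdot D\geq c\tau\geq2m$. So it has no $H^1$, and neither has $\wedge^{m-1}M_C\otimes\mathcal K(L)$. Together with Lemma 4.2, this shows that
$$\wedge^mW\otimes H^0(X,\mathcal B)\to H^0(C,\wedge^{m-1}M_C\otimes\mathcal B(L))$$
is surjective. By (3), $H^1(\wedge^mQ\otimes\mathcal B)=0$. For $m=0$ we already know this.

By Lemma 2.5 it remains to see that $V^2$ is empty. It is enough to do this for $\mathcal B=D$, and the case $m=0$ is clear. Twist (3) by $D$, pull it back to $A$ and tensor with any $\alpha\in Pic^0(A)$. The middle term has no $H^2$. The last term has no $H^1$, by the same slope estimate on the étale cover $\pi^{-1}C$. ∎

**Proposition 4.4** *Let $j\geq1$. Let $L$ be a line bundle, and let $N$ have type $(\epsilon,t)$ with $t\geq1$. Suppose that the type $(c,\tau)$ of $L-L_0-N$ satisfies*
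$$c>x_0,\qquad\tau\geq\max\{1,j-1\},\qquad c+\tau\geq j+2 .$$
*Suppose also that either $\epsilon=0$ and $N$ is fibrewise acyclic, or $\epsilon=1$ and $kc>j$. Then $\wedge^jM_L(L-N)$ is $GV$.*

**Proof:** Both entries of the type $(c+\epsilon,\tau+t)$ of $L-L_0$ are at least $2$, so the construction of this section applies. Put $D=L-L_0-N=C-N$. By (1), our bundle is filtered by the bundles
$$\wedge^iM_{L_0}\otimes\wedge^mQ(L_0+D),\qquad i+m=j .$$
The bundle $D$ is $(j-1)$-admissible. So the quotients with $i\geq1$ are $GV$ by Lemma 4.3.

For $i=0$, choose $N_1$ of type $(0,1)$. It is fibrewise acyclic because $k>1$. If $\epsilon=1$, put $D'=D+N_1$. If $\epsilon=0$, at least one of $N_1-N$ and $2N_1-N$ is fibrewise acyclic, and we put $D'=D+N_1$ or $D'=D+2N_1$ accordingly.

In all cases $D'$ is $j$-admissible and $L_0+D-D'$ is nef; here we use $y_0\geq2$ and $t\geq1$. So $\wedge^jQ(L_0+D)$ is $GV$ by Lemmas 4.3 and 2.5. ∎

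## 5 Syzygies of bielliptic surfaces.

Let $L$ be ample of type $(x,y)$. Since $N_p$ implies $\delta(L)\geq p+3$, we assume from now on that $\delta(L)\geq3$. Then $L$ is globally generated.

If $k=1$, Proposition 3.1 gives $P(n,L)$ whenever $\delta(L)\geq n+2$. In this case $\delta(L)\geq3$ also gives $h^0(L)\geq9$. This proves Theorems 1.1 and 1.2 for cyclic $G$. In the rest of the paper $k>1$.

### 5.1 Projective normality.

We have $H^1(L)=H^2(\mathcal O_X)=0$. By Castelnuovo–Mumford regularity, $N_0$ is then equivalent to the surjectivity of
$$\rho:Sym^2H^0(L)\to H^0(2L),$$
that is, to $H^1(M_L(L))=0$. Comparing dimensions, we see that $xy\geq7$ is necessary, and we assume it. If $y>2k$ we apply Proposition 3.1. So we also assume $3\leq y\leq2k$. Then $x\geq2$ and $x+y\geq6$.

Let $\Theta$ be an effective divisor of type $(1,1)$. There is no curve of type $(0,1)$, so $\Theta$ is integral, of arithmetic genus $2$. The bundle $L'=L-\Theta$ is ample, and it is globally generated by Theorem 2.3. We use (1) with $\Gamma=\Theta$.

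On an integral curve of arithmetic genus $g$, a line bundle of degree at least $2g+1$ is normally generated (see [Fu]). This applies to $L|_\Theta$, which has degree $x+y$. Since $H^0(L)\to W$ is surjective, (3) gives $H^1(Q(L))=0$. So it is enough to show that $H^1(M_{L'}(L))=0$, or that
$$H^0(L')\otimes H^0(L)\to H^0(L'+L)$$
is surjective.

Let $C\in|L'|$ be smooth. The image of this map contains all the sections vanishing on $C$. The restriction $H^0(L)\to H^0(L|_C)$ is surjective because $H^1(\Theta)=0$. The space $H^0(L')$ restricts to a base point free subspace of dimension $(x-1)(y-1)-1$. Finally, $h^1(C,\Theta)=h^2(X,\Theta-L')$. By Theorem 2.6(2), $L$ has property $N_0$ as soon as
$$h^0(K_X+L-2\Theta)\leq(x-1)(y-1)-3.\tag{6}$$

If $x\geq3$, the left side is $(x-2)(y-2)$, and (6) follows from $x+y\geq6$.

If $x=2$, the right side is $y-4\geq0$. The left side is $0$ unless $L_F\simeq2\Theta_F$. In that case $k$ divides $y-2$, so $y=k+2$ and the left side is $1$. Thus (6) fails only when
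$$k=2,\qquad(x,y)=(2,4),\qquad L_F\simeq2\Theta_F .$$

For $k=2$ and type $(2,4)$, the last condition means that $L$ is divisible by $2$. Indeed, let $H$ be any line bundle of type $(1,2)$. The bundle $(H-\Theta)_F$ has degree $0$ and is $G$-invariant, and some element of $G$ acts on $Pic^0(F)$ as $-1$. So $2H_F\simeq2\Theta_F$. Hence $L_F\simeq 2\Theta_F$ if and only if $L-2H\in Pic^0(X)$, and this group is divisible.

It remains to study $L=2H$, with $k=2$ and $H$ of type $(1,2)$. The bundle $H_E$ has degree $|G|$, so it is the pull-back of a line bundle $\ell$ of degree $1$ on $\bar E$. Then $H-a^*\ell$ defines a $G$-linearization of $H_F$. Let $\chi\mapsto\eta_\chi$ be the embedding of the character group of $G$ in $Pic^0(\bar E)$. We obtain decompositions
$$H^0(X,qH)=\bigoplus_z H^0(\bar E,q\ell+\eta_{\chi_z})\cdot z,$$
compatible with multiplication. Here $z$ runs over a basis of eigenvectors of $H^0(qH_F)$, and $\chi_z$ is the character of $z$.

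Let $\theta\in G$ be the element acting on $F$ as a translation of order $2$. The bundle $H_F$ descends to a bundle of degree $1$ on $F/\theta$. So $H^0(H_F)$ has a basis $u,v$ with $\theta u=u$ and $\theta v=-v$. Both are eigenvectors of $G$, and after changing $\ell$ we may assume $\chi_u=1$.

Let $w\in H^0(2H_F)$ be an equation of the ramification divisor of the double cover $(u:v)$. It is an eigenvector, and $w^2$ is a quartic form in $u,v$. As $\theta$ has no fixed points, $u=0$ and $v=0$ are not branch points. After rescaling,
$$w^2=u^4+\beta u^2v^2+v^4,\qquad\chi_v^4=\chi_w^2=1 .$$
The characters $\chi_v$ and $\chi_w$ generate the character group, because the action on $F$ is faithful. We use the bases
$$u^2,\ uv,\ v^2,\ w\qquad\text{and}\qquad u^4,\ u^3v,\ u^2v^2,\ uv^3,\ v^4,\ u^2w,\ uvw,\ v^2w$$
of $H^0(2H_F)$ and $H^0(4H_F)$.

We need two facts about $\bar E$. First, if $\chi\neq\chi'$, the base point free pencil trick shows that
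$$H^0(2\ell+\eta_\chi)\otimes H^0(2\ell+\eta_{\chi'})\to H^0(4\ell+\eta_{\chi\chi'})$$
is an isomorphism. So the summands of $u^3v$, $uv^3$, $u^2w$, $uvw$ and $v^2w$ lie in the image of $\rho$.

Second, if $\chi^2=1$, the image $S_\chi$ of $Sym^2H^0(2\ell+\eta_\chi)$ is a hyperplane in the four-dimensional space $U=H^0(4\ell)$. It corresponds to the vertex of one of the four quadric cones containing the elliptic quartic $\bar E\subset\mathbf P^3$. These vertices span $\mathbf P^3$, so the equations of the different $S_\chi$ are linearly independent.

There are two cases:

1. Suppose that $G=\mathbf Z_4\times\mathbf Z_2$. Then $\chi_v$ has order $4$ and $\beta=0$. The vectors $u^2$ and $v^2$ have different characters, so the summand of $u^2v^2$ lies in the image. The image also contains
$$S_1\,u^4+S_{\chi_v^2}\,v^4+S_{\chi_w}(u^4+v^4).$$
By independence, $S_{\chi_w}$ surjects onto $U/S_1\oplus U/S_{\chi_v^2}$. So this sum is $Uu^4\oplus Uv^4$, and $\rho$ is surjective.

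2. Suppose that $G=\mathbf Z_2\times\mathbf Z_2$. Then $\chi_v^2=1$. The remaining part $U\otimes\langle u^4,u^2v^2,v^4\rangle$ of $H^0(2L)$ has dimension $12$. The image of $\rho$ meets it in
$$S_1\otimes\langle u^4,u^2v^2,v^4\rangle+S_{\chi_v}\,u^2v^2+S_{\chi_w}\,w^2,$$
which has dimension $9+1+1=11$. So $\rho$ has corank $1$.

For $k=2$, the type $(2,4)$ is the only one with $L^2=16$ and $\delta(L)=4$. We have thus proved Theorem 1.2, in the following form.

**Theorem 5.1** *Let $L$ be ample, with $\delta(L)\geq3$ and $h^0(L)\geq7$. Then $L$ has property $N_0$, unless $G=\mathbf Z_2\times\mathbf Z_2$ and $L$ is twice a line bundle of type $(1,2)$. In that case $\rho$ has corank $1$, and the image of $X$ in $\mathbf P^7$ lies on five independent quadrics instead of four.* ∎

### 5.2 Higher syzygies.

We first give the inductive step.

**Lemma 5.2** *Let $y\geq n+2$. Let $\Gamma$ be a reduced fibre of $b$, of type $(\nu,0)$, with $x>2\nu$. Put $L'=L-\Gamma$, and let $Q$ be the bundle attached to $\Gamma$. Suppose that:*

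1. *$P(n-m,L')$ holds for $\nu k\leq m\leq n$.*
2. *For each $m\leq n$ with $0\leq m<\nu k$ there is a line bundle $N$ such that $\wedge^mQ(\Gamma+N)$ is $IT_0$ and $\wedge^{n-m}M_{L'}(L'-N)$ is $GV$.*

*Then $P(n,L)$ holds.*

**Proof:** The bundle $L'$ is globally generated by Theorem 2.3. By (1), it suffices to prove that each $\wedge^{n-m}M_{L'}\otimes\wedge^mQ(L)$ is $IT_0$. For $m<\nu k$ it is the tensor product of the two bundles in the second hypothesis, and Lemma 2.5 applies.

Let $m\geq\nu k$. By (2), our bundle contains $\wedge^mW\otimes\wedge^{n-m}M_{L'}(L')$, which is $IT_0$. The quotient is
$$\wedge^{n-m}M_{L'}|_\Gamma\otimes\wedge^mM_\Gamma(L).$$
Since $L'-\Gamma$ is ample, $M_{L'}|_\Gamma$ is the sum of $M_{L'|_\Gamma}$ and a trivial bundle. Both $L$ and $L'$ have degree $d=\nu y\geq n+2$ on $\Gamma$. So the quotient is a sum of semistable bundles on $\Gamma$ of slope at least $d-nd/(d-1)>0$. Hence it is $IT_0$. ∎

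**Proposition 5.3** *If $\delta(L)\geq n+2$ and $y\geq7k+5$, then $P(n,L)$ holds.*

**Proof:** We fix $y$ and use induction on $x$, for all $n$ at once. We may assume $n\geq1$. If $x\leq3$, then $k(n+1)\leq k(3k-1)<y$, and Proposition 3.1 applies.

For $x\geq4$ we use Lemma 5.2. Its first hypothesis holds by induction, because $k(x-\nu)\geq n-m+2$ when $m\geq\nu k$.

For the second hypothesis, fix $m<\nu k$ and put $j=n-m$. We will choose a fibrewise acyclic $N$ of type $(0,t)$, with $1\leq t\leq9$, satisfying (4). Then $\wedge^mQ(\Gamma+N)$ is $IT_0$ by Proposition 3.2. If $j=0$, the other factor is the ample line bundle $L'-N$. If $j\geq1$, we apply Proposition 4.4 to $L'$. So we have to check the inequalities for the type $(c,\tau)$ of $L'-L_0-N$. There are two cases.

1. Suppose that $y\geq n+2k+1$. We take $\Gamma$ with $\nu=1$ and $L_0$ of type $(1,k+1)$. We put $t=1$ if $m=0$, and $t=m+k$ if $1\leq m<k$.

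   Then $k\nmid t$, so $N$ is fibrewise acyclic. The pair $(m,t)$ is one of $(0,1)$, $(1,3)$, $(1,4)$, $(2,5)$, and (4) holds because $y>10$. Finally,
$$c=x-2\geq2,\qquad\tau=y-k-1-t\geq n-m=j .$$

2. Suppose that $y\leq n+2k$. Then $kx\geq n+2\geq5k+7$. So $x\geq9$ if $k=2$, and $x\geq8$ if $k=3$. In all cases $x\geq\mu+5>2\mu$.

   We take for $\Gamma$ a general fibre, so that $\nu=\mu$, and we take $L_0$ of type $(2,2)$. We put $t=m$ if $\mu\geq3$ and $k\mid m+1$, and $t=m+1$ otherwise. By Lemma 2.2 there is a fibrewise acyclic $N$ of type $(0,t)$.

   If $t=m+1$, then (4) holds because $\mu\geq2$ and $y>m+1$. If $t=m$, it holds because $m\geq1$ and $\mu y-2>2y$. Finally,
$$c=x-\mu-2\geq3,\qquad\tau=y-2-t\geq\max\{1,j-1\}.$$

In both cases $c>x_0$ and $c+\tau\geq j+2$, as required. ∎

For small $y$ and large $x$ no induction is needed.

**Proposition 5.4** *If $n\geq1$, $y\geq\max\{4,n+2\}$, $x\geq6$ and $k(x-3)>n$, then $P(n,L)$ holds.*

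**Proof:** Apply Proposition 4.4 with $j=n$, with $L_0$ of type $(2,2)$ and with $N$ of type $(1,1)$. Here $(c,\tau)=(x-3,y-3)$. We obtain that $\wedge^nM_L(L-N)$ is $GV$. Since $N$ is ample, Lemma 2.5 gives the result. ∎

Suppose now that $\delta(L)\geq p+3$ and that $L$ does not have property $N_p$. By Proposition 5.3, $y\leq7k+4$. In particular $p\leq y-3\leq22$.

If $p=0$, Theorem 5.1 gives $xy\leq8$. If $p\geq1$, then $y\geq4$, and Proposition 5.4 gives
$$x\leq\max\Big\{5,\ 3+\frac{p+1}{k}\Big\}.$$
Since $p+1\leq y-2$, we obtain the following upper bounds:

| $k$ | $y$ | $x$ | $L^2=2xy$ |
|---|---|---|---|
| 2 | 18 | 11 | 396 |
| 3 | 25 | 10 | 500 |

This gives the next result, which completes the proof of Theorem 1.1.

**Theorem 5.5** *Let $L$ be ample, with $\delta(L)\geq p+3$. If $L^2>500$ or $p\geq23$, then $L$ has property $N_p$.* ∎

**Remark 5.6** By Proposition 3.1 and the preceding discussion, the cases which we do not decide are those with $k>1$, $p\geq1$ and
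$$p+3\leq y\leq\min\{k(p+2),\,7k+4\},\qquad\frac{p+3}{k}\leq x\leq\max\Big\{5,\ 3+\frac{p+1}{k}\Big\}.$$
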